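\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Heis}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Unramified Heisenberg group extensions of rank seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n>1$ prime to $6$, we construct infinitely many quadratic extensions of $\Q(\zeta_n)$ having an everywhere unramified Galois extension with group the Heisenberg group of order $n^7$. For every odd $n>1$ we obtain the Heisenberg group of order $n^5$. This extends a theorem of Bleher, Chinburg and Gillibert on the group of order $n^3$, whose quantitative form we also improve.
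\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group and let $K$ be a number field. One expects infinitely many quadratic extensions $L/K$ to admit an unramified Galois extension with group $G$. This paper concerns the Heisenberg groups $G=\Heis_{2d+1}(\Z/n\Z)$, of order $n^{2d+1}$, with $n$ odd. The problem becomes harder as $d$ grows, since the class group of $L$ must contain $(\Z/n\Z)^{2d}$.

Bleher, Chinburg and Gillibert \cite[Theorem~1.1]{BCG} settled the case $d=1$, $K=\Q(\zeta_n)$, by specializing an \'etale Heisenberg cover of a hyperelliptic curve. When $n$ is prime and $d=1$, one can also work over $K=\Q$, by combining Yamamoto's imaginary quadratic fields with class group containing $(\Z/n\Z)^2$ \cite{Yam} with results of Koch and Venkov \cite{KV} or Nomura \cite{Nom}. Kulkarni and Levin \cite{KL} showed that there are $\gg X^{1/n}/(\log X)^2$ such fields of absolute discriminant at most $X$. Larger $d$ can be reached for a few small $n$, as in \cite[Corollary~3.9]{BCG} for $n=3$, but we know of no earlier result with $d\geq 2$ for general $n$.

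We go further by using two additional sources of unramified characters. The first is geometric. The curve
$$
y^2=x^{2n}-6x^n+1
$$
carries two evident \'etale $\mu_n$-torsors. We show that, for $n$ prime to $6$, it also carries a geometrically connected \'etale $\mu_n^{\otimes 3}$-torsor, and that all three torsors split over $x=1$. The second source is arithmetic. After specializing to an imaginary quadratic field, the reflection principle of Scholz and Leopoldt produces three more characters. We have no explicit description of these. Nevertheless, the six characters can be arranged in three pairs with vanishing cup product, using only that the Bernoulli numbers $B_2$ and $B_4$ have numerator $\pm1$. The outcome is as follows.

\begin{theorem}
\label{thm:intro}
Let $n>1$ be odd. Put $d=3$ if $3\nmid n$, and $d=2$ if $3\mid n$. There is a constant $c>0$, depending only on $n$, such that for all large $X$ at least $cX^{1/n}/(\log X)^2$ imaginary quadratic fields $k$ of absolute discriminant at most $X$ have the following properties.
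\begin{enumerate}
\item The field $k$ has an everywhere unramified Galois extension with group $\Heis_3(\Z/n\Z)$.
\item The field $L=k(\zeta_n)$ is quadratic over $\Q(\zeta_n)$. It has everywhere unramified Galois extensions with group $\Heis_3(\Z/n\Z)^d$, and with group $\Heis_{2j+1}(\Z/n\Z)$ for each $j\leq d$.
\end{enumerate}
The resulting fields $L$ are pairwise distinct.
\end{theorem}

For $n=3$ a different curve gives $\Heis_9(\Z/3\Z)$; see Corollary~\ref{cor:double}. In particular, $\Heis_7(\Z/p\Z)$ occurs over infinitely many quadratic extensions of $\Q(\zeta_p)$ for every odd prime $p$.

The theorem of \cite{BCG} also allows a finite set of places to split, and counts the fields $L$. Our second result has the same hypotheses and conclusion, with a larger count.

\begin{theorem}
\label{thm:count}
Let $n>1$ be odd, let $K=\Q(\zeta_n)$, and let $S$ be a finite set of places of $K$. Put $h=(n+1)/2$ if $3\nmid n$, and $h=n$ if $3\mid n$. There is a constant $c>0$, depending only on $n$ and $S$, such that for all large $N$ at least
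$$
cN^{\varphi(n)/h}/(\log N)^2
$$
quadratic extensions $L/K$ satisfy $|\mathrm{N}_{K/\Q}\Delta(L/K)|^{1/\varphi(n)}\leq N$ and have an everywhere unramified Galois extension with group $\Heis_3(\Z/n\Z)$ in which all places above $S$ split completely.
\end{theorem}

The bound in \cite{BCG} is $cN^{\varphi(n)/(4n-2)}/\log N$. For large primes $n$, the exponent thus rises from about $1/4$ to about $2$.

The statement one would most like is Theorem~\ref{thm:intro} for all $d$, and over $\Q$. We do not prove this. As explained in Section~\ref{ss:remarks}, the existence of such extensions for all $d$ is equivalent to the unboundedness of the $n$-rank of class groups of quadratic fields.

\section{Heisenberg groups and cup products}
\label{s:groups}

Throughout, $n>1$ is odd and $q>1$ is a power of an odd prime $p$. Cohomology is \'etale, and $\Z/q(w)=\mu_q^{\otimes w}$. The Kummer class of a unit $z$ is written $(z)$. If an involution $\sigma$ acts on a $\Z[\frac12]$-module $M$, then $M^+$ and $M^-$ are its two eigenspaces. We call $r$ elements of a $\Z/n\Z$-module \emph{independent} if they generate a copy of $(\Z/n\Z)^r$. Galois extensions of odd degree are automatically unramified at the infinite places.

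The group $\Heis_{2d+1}(\Z/n\Z)$ is the set $(\Z/n\Z)^d\times(\Z/n\Z)^d\times\Z/n\Z$ with the law
$$
(\mathbf a,\mathbf b,c)(\mathbf a',\mathbf b',c')=(\mathbf a+\mathbf a',\ \mathbf b+\mathbf b',\ c+c'+\mathbf a\cdot\mathbf b').
$$
It is the product of the groups $\Heis_{2d+1}(\Z/q\Z)$, where $q$ runs over the prime powers exactly dividing $n$. We use the following form of the standard criterion, for which see \cite[Theorem~2.1]{BCG} and the work of Sharifi quoted there.

\begin{lemma}
\label{lem:criterion}
Let $X$ be a connected noetherian scheme. Let $\chi_1,\chi_1',\dots,\chi_d,\chi_d'\in H^1(X,\Z/n)$ be independent, with $\chi_i\cup\chi_i'=0$ for each $i$. Then $X$ has connected \'etale Galois covers with group $\Heis_3(\Z/n\Z)^d$, and with group $\Heis_{2j+1}(\Z/n\Z)$ for each $j\leq d$.
\end{lemma}

\begin{proof}
The map $H^2(\pi_1(X),\Z/n)\to H^2(X,\Z/n)$ is injective. Hence $\chi_i\cup\chi_i'$ is a coboundary on $\pi_1(X)$, which means that $(\chi_i,\chi_i')$ lifts to $\Heis_3(\Z/n\Z)$. The resulting homomorphism to the nilpotent group $\Heis_3(\Z/n\Z)^d$ is surjective modulo commutators, hence surjective. This group maps onto $\Heis_{2j+1}(\Z/n\Z)$ by keeping $j$ factors and adding their central coordinates.
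\end{proof}

As in \cite{BCG}, we control cup products by means of an involution.

\begin{lemma}
\label{lem:invariants}
Let $\pi:X'\to X$ be finite and surjective, and let $\sigma$ be an involution of $X'$ over $X$ which is transitive on geometric fibers. For every sheaf $\mathcal F$ of $\Z/n\Z$-modules on $X$, we have $H^i(X,\mathcal F)=H^i(X',\pi^*\mathcal F)^+$.
\end{lemma}

\begin{proof}
The functor $\pi_*$ is exact, and one sees on stalks that the direct summand $(\pi_*\pi^*\mathcal F)^+$ is $\mathcal F$.
\end{proof}

Let $F$ be a number field with $r_1$ real and $r_2$ complex places. Put $R=\OO_F[1/p]$, and let $j:\Spec R\to\Spec\OO_F$ be the inclusion. For $M=\Z/q(w)$, put $H^i_c(R,M)=H^i(\OO_F,j_!M)$. We recall three facts from \cite[I.5.1, II.2, II.3.3]{ADT}. There is an exact sequence
\begin{equation}
\label{eq:compact}
\bigoplus_{v\mid p}H^0(F_v,M)\to H^1_c(R,M)\to H^1(R,M)\to\bigoplus_{v\mid p}H^1(F_v,M).
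\end{equation}
Artin--Verdier duality gives perfect pairings of finite groups, invariant under automorphisms of $F$,
\begin{equation}
\label{eq:duality}
H^i_c(R,\Z/q(w))\times H^{3-i}(R,\Z/q(1-w))\to\Q/\Z .
\end{equation}
Tate's Euler characteristic formula reads
\begin{equation}
\label{eq:euler}
\#H^1(R,M)=q^{e}\cdot\#H^0(R,M)\cdot\#H^2(R,M),
\end{equation}
where $e=r_2$ for even $w$, and $e=r_1+r_2$ for odd $w$.

We also note that if $H^0(R,\Z/p(w))=0$, then the long exact cohomology sequence gives
\begin{equation}
\label{eq:torsion}
H^1(R,\Z/q'(w))=H^1(R,\Z/q(w))[q']\qquad\text{for all } q'\mid q.
\end{equation}
The same equality holds for $H^1_c$, since $H^0_c=0$.

\begin{lemma}
\label{lem:cyclotomic}
The group $H^1(\Z[1/p],\Z/q)$ is cyclic. If $p\geq5$, then $H^1(\Z[1/p],\Z/q(-3))$ is cyclic, and
$$
H^1(\Z[1/p],\Z/q(2))=H^1(\Z[1/2p],\Z/q(2))=0.
$$
\end{lemma}

\begin{proof}
The first claim follows from the Kronecker--Weber theorem. Let $p\geq 5$ and $A=\Cl(\Q(\zeta_p))/p$. Let $A^{(i)}$ be the eigenspace for the $i$-th power of the cyclotomic character. There is only one prime of $\Q(\zeta_p)$ above $p$, and it is principal. The Kummer sequence therefore gives $H^2(\Z[\zeta_p,1/p],\mu_p)=A$, so that
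$$
H^2(\Z[1/p],\Z/p(w))\simeq A^{(1-w)}.
$$
Herbrand's theorem \cite[Theorem~6.17]{Wash} says that, for odd $i$ with $3\leq i\leq p-2$, one has $A^{(i)}=0$ unless $p$ divides the numerator of $B_{p-i}$. As $B_2=1/6$, we get $A^{(-1)}=0$. As $B_4=-1/30$, we get $A^{(p-4)}=0$ for $p\geq7$. The reflection inequality $\dim A^{(4)}\leq\dim A^{(p-4)}$ \cite[Theorem~10.9]{Wash} then gives $A^{(4)}=0$. For $p=5$ we have $A=0$.

For $w=2$ and $w=-3$, both $H^0$ and $H^2$ of $\Z/p(w)$ over $\Z[1/p]$ thus vanish. By \eqref{eq:euler}, $H^1$ has order $1$ and $p$ respectively. The claims over $\Z[1/p]$ follow from \eqref{eq:torsion}. Finally, the residue at $2$ of a class in $H^1(\Z[1/2p],\Z/q(2))$ lies in $H^0(\mathbb F_2,\mu_q)=0$, so the class extends to $\Z[1/p]$.
\end{proof}

\section{Geometric construction of torsors}
\label{s:geometry}

Let $C$ be the smooth projective curve over $\Q$ with affine equation $y^2=x^{2n}-6x^n+1$. It has two commuting involutions
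$$
\sigma(x,y)=(x,-y),\qquad \iota(x,y)=(1/x,\ y/x^n).
$$
Let $Z\simeq\Spec\Q(\sqrt{-1})$ be the fiber over $x=1$. Note that $\iota$ restricts to the identity on $Z$. Superscripts $\pm$ refer to $\sigma$.

\begin{theorem}
\label{thm:geometric}
Let $q$ be a power of $p$ dividing $n$.
\begin{enumerate}
\item There are classes $\alpha_1,\alpha_2\in H^1(C,\Z/q(1))^-$ which vanish on $Z$ and are independent over $\Qbar$, with $\iota^*\alpha_1=-\alpha_1$.
\item If $p\geq5$, there is also a class $\beta\in H^1(C,\Z/q(3))^-$ which vanishes on $Z$, such that $\iota^*\beta=-\beta$ and $\alpha_1,\alpha_2,\beta$ are independent in $H^1(C_{\Qbar},\Z/q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is a variant of Yamamoto's construction, in the geometric form given by Gillibert and Levin \cite{GL}. Part (2) is modeled on Greenberg's theorem \cite{Gre} that the $(1-\zeta_p)^3$-torsion of the Jacobian of a quotient of the Fermat curve of degree $p\geq 5$ is rational over $\Q(\zeta_p)$. The sheaf $\mathcal W$ in the proof is a finite quotient of the logarithm sheaf used by Beilinson and Deligne to define polylogarithms.
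\end{remark}

Put $t=x^n$, $u=(1-t+y)/2$ and $v=(1-t-y)/2$. Then
$$
uv=t,\qquad v=\frac{1-u}{1+u},\qquad \sigma:(u,v)\mapsto(v,u),\qquad \iota:(u,v)\mapsto(-1/u,-1/v).
$$
Thus $C$ is the cyclic cover $x^n=u(1-u)/(1+u)$ of the $u$-line, totally ramified above $0,1,-1,\infty$. Let $B=\Spec\Z[1/2p]$, and let $V$ be the complement of these four sections in the $u$-line over $B$. The group $\Gamma=\langle\sigma,\iota\rangle\simeq(\Z/2\Z)^2$ acts on $V$. The proof of Theorem~\ref{thm:geometric} rests on two vanishing statements.

\begin{lemma}
\label{lem:steinberg}
We have $(t)\cup(u/v)=0$ in $H^2(V,\Z/q(2))$.
\end{lemma}

\begin{proof}
If $z$ and $1-z$ are units on $V$, then $(z)\cup(1-z)=0$ by the projection formula, since $1-z$ is the norm of $1-z^{1/q}$ from the \'etale cover defined by $z^{1/q}$. As $q$ is odd, we also have $(-1)=0$ and $(z)\cup(z)=0$ for every unit $z$. Hence
$$
(u)\cup(v)=(u)\cup(1-u)-(-u)\cup(1+u)=0,
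$$
and $(uv)\cup(u/v)=-2\,(u)\cup(v)=0$.
\end{proof}

\begin{lemma}
\label{lem:H2}
If $p\geq5$, then $H^2(V,\Z/q(3))^-=0$.
\end{lemma}

\begin{proof}
The Gysin sequence for the three disjoint sections $0,1,-1$ of $\mathbb A^1_B$ reads
$$
H^2(\mathbb A^1_B,\Z/q(3))\to H^2(V,\Z/q(3))\to H^1(B,\Z/q(2))^3.
$$
The last term vanishes by Lemma~\ref{lem:cyclotomic}, and the first equals $H^2(B,\Z/q(3))$. So every class in the middle term comes from $B$, and is fixed by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
The functions $u/v$ and $(1+u)/(1+v)=(1+u)^2/2$ are units on $V$, so their divisors on $C$ are divisible by $n$. Let $\alpha_1,\alpha_2\in H^1(C,\Z/q(1))$ be their Kummer classes. Both functions are inverted by $\sigma$, and the first is inverted by $\iota$. On $Z$ we have $u=-v=\sqrt{-1}$. The two functions take the values $-1$ and $\sqrt{-1}$ there, and these are $q$-th powers.

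Suppose that $(u/v)^a(1+u)^{2b}$ is a $p$-th power in $\Qbar(C)$. By Kummer theory, it equals $t^e$ times a $p$-th power in $\Qbar(u)$, for some $e$. The orders at $u=0$ and $u=1$ give $a\equiv e\equiv-a \pmod p$, so $p$ divides $a$ and $e$. The order at $u=-1$ then shows that $p$ divides $b$. This proves (1).

Now let $p\geq 5$. Put $W=\Z/q(1)\oplus\Z/q(2)\oplus\Z/q(3)$. For a section $\xi$ of $\mu_q=\Z/q(1)$, put
$$
N_\xi(w_1,w_2,w_3)=(0,\ \xi\otimes w_1,\ \xi\otimes w_2).
$$
Then $\xi\mapsto 1+N_\xi+\frac12N_\xi^2$ defines an action of $\mu_q$ on $W$ over $B$. Let $\mathcal T\to V$ be the $\mu_q$-torsor $s^q=t$, and let $\mathcal W=\mathcal T\times^{\mu_q}W$. There are exact sequences of sheaves on $V$
$$
0\to\Z/q(3)\to\mathcal W\to\mathcal W'\to0,\qquad 0\to\Z/q(2)\to\mathcal W'\to\Z/q(1)\to0 .
$$
The boundary map of the second one is, up to sign, cup product with $(t)$.

Let $\sigma$ fix $s$ and act trivially on $W$. Let $\iota$ invert $s$ and act on $W$ by $\operatorname{diag}(1,-1,1)$, which conjugates $N_\xi$ to $-N_\xi$. This makes both sequences $\Gamma$-equivariant, with the usual action on the cohomology of $\Z/q(1)$ and $\Z/q(3)$. Let $\varepsilon$ be the character of $\Gamma$ with $\varepsilon(\sigma)=\varepsilon(\iota)=-1$. Taking $\varepsilon$-eigenspaces is exact, and $(u/v)\in H^1(V,\Z/q(1))^\varepsilon$. By Lemma~\ref{lem:steinberg} this class lifts to $H^1(V,\mathcal W')^\varepsilon$. By Lemma~\ref{lem:H2} it lifts further to a class $c\in H^1(V,\mathcal W)^\varepsilon$.

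Let $C^\circ\subset C$ be the preimage of $V_\Q$. The map $C^\circ\to V$ factors $\Gamma$-equivariantly through $\mathcal T$, by $s=x^{n/q}$. Hence $\mathcal W$ pulls back to $W$ on $C^\circ$. Let $\beta\in H^1(C^\circ,\Z/q(3))^\varepsilon$ be the third component of the pullback of $c$.

Over $\Qbar$, represent $c$ by a cocycle $c:\pi_1(V_{\Qbar})\to W$. For $P\in\{0,1,-1,\infty\}$, let $\gamma_P$ be a generator of an inertia group at $P$, chosen using one fixed compatible system of roots of unity. If $g$ denotes the action of $\gamma_P$ on $W$, then $(g-1)^3=0$. Therefore
$$
c(\gamma_P^n)=\Bigl(n+\tbinom n2(g-1)+\tbinom n3(g-1)^2\Bigr)c(\gamma_P)=0,
$$
since $q\mid n$ and $p\geq5$. The element $\gamma_P^n$ generates an inertia group at the point of $C$ above $P$. So $\beta$ is unramified and extends uniquely to $H^1(C,\Z/q(3))^\varepsilon$. Since $\iota^*\beta=-\beta$ and $\iota$ is the identity on $Z$, the class $\beta$ vanishes on $Z$.

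It remains to prove independence. The function $t$ has a simple zero at both $0$ and $1$, so $\delta=\gamma_0\gamma_1^{-1}$ lies in $\pi_1(C^\circ_{\Qbar})$. The function $u/v$ has orders $1$ and $-1$ at these points, so the first component of $w=c(\delta)$ generates $\Z/q(1)$. On $\pi_1(C^\circ_{\Qbar})$ the cocycle $c$ is a homomorphism, and $c(\gamma_0\gamma\gamma_0^{-1})=g\,c(\gamma)$, where $g$ is the action of $\gamma_0$. Its image therefore contains $w$, $(g-1)w$ and $(g-1)^2w$, which form a triangular basis of $W$. Hence $\beta$ has order $q$ over $\Qbar$. Finally, $\Gal(\Qbar/\Q)$ acts on the images of $\alpha_i$ and $\beta$ in $H^1(C_{\Qbar},\Z/q)$ through the powers $-1$ and $-3$ of the cyclotomic character. These differ modulo $p$, so the three classes are independent.
\end{proof}

\subsection{A Heisenberg cover of a curve of genus $(n-1)/2$}

Let $T_n\in\Z[z]$ be the polynomial with $T_n(x+1/x)=x^n+x^{-n}$.

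\begin{corollary}
\label{cor:quotient}
Suppose that $3\nmid n$, and let $C'$ be the hyperelliptic curve $w^2=(z-2)(T_n(z)-6)$. Over $\Q(\zeta_n)$, it has a geometrically connected \'etale $\Heis_3(\Z/n\Z)$-torsor which splits over $(2,0)$.
\end{corollary}

\begin{proof}
The functions $z=x+1/x$ and $w=y(x-1)x^{-(n+1)/2}$ identify $C'$ with $C/\langle\sigma\iota\rangle$. Combining the prime powers dividing $n$, Theorem~\ref{thm:geometric} gives classes $\alpha_1$ and $\beta$ with coefficients in $\Z/n(1)$ and $\Z/n(3)$. They are fixed by $\sigma\iota$, so they descend to $C'$ by Lemma~\ref{lem:invariants}. Their cup product over $\Qbar$ is a Galois invariant element of $H^2(C'_{\Qbar},\Z/n(4))=\Z/n(3)$. It is zero, because complex conjugation acts on this group by $-1$.

Over $\Q(\zeta_n)$ we thus obtain two independent elements of $\Pic^0(C')[n]$ with trivial Weil pairing. By \cite[Theorem~3.1]{BCG}, on a hyperelliptic curve over a number field containing $\mu_n$, such a pair gives a geometrically connected \'etale $\Heis_3(\Z/n\Z)$-torsor which splits over any chosen rational Weierstrass point.
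\end{proof}

\section{Reflection and Heisenberg extensions}
\label{s:reflection}

In this section $k$ is an imaginary quadratic field not contained in $\Q(\zeta_n)$, with non-trivial automorphism $\sigma$, and $q$ divides $n$. Put $L=k(\zeta_n)$ and $R=\OO_k[1/p]$. For $w\neq0$, let
$$
U(w)=\ker\Bigl(H^1(R,\Z/q(w))^-\to\bigoplus_{v\mid p}H^1(k_v,\Z/q(w))\Bigr).
$$
Let $U(0)=H^1(\OO_k,\Z/q)=\Hom(\Cl(k),\Z/q)$, on which $\sigma$ also acts by $-1$. After fixing a primitive $q$-th root of unity in $L$, each $\alpha\in U(w)$ restricts to an everywhere unramified character $\alpha_L\in H^1(\OO_L,\Z/q)$.

\begin{theorem}
\label{thm:arithmetic}
\leavevmode
\begin{enumerate}
\item If $U(1)$ contains $(\Z/q\Z)^r$ with $r\geq2$, then $k$ has an unramified $\Heis_3(\Z/q\Z)$-extension and $L$ has an unramified $\Heis_3(\Z/q\Z)^r$-extension.
\item Suppose that $p\geq5$ is unramified in $k$, that $U(1)$ contains $(\Z/q\Z)^2$, and that $U(3)$ contains $\Z/q\Z$. Then $L$ has an unramified $\Heis_3(\Z/q\Z)^3$-extension.
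\end{enumerate}
\end{theorem}

The proof uses four lemmas. The first is a form of the reflection principle which keeps track of the orders of elements.

\begin{lemma}
\label{lem:reflection}
The group $U(1)$ is isomorphic to a subgroup of $U(0)$. If $p\geq5$ is unramified in $k$, then $U(3)$ is isomorphic to a subgroup of $U(-2)$.
\end{lemma}

\begin{proof}
An element of $U(1)$ is the Kummer class of some $a\in k^\times$ generating the $q$-th power of a fractional ideal $\mathfrak a$. Sending it to the class of $\mathfrak a$ embeds $U(1)$ in $\Cl(k)[q]\simeq U(0)$, because $\OO_k^\times$ is finite of order prime to $p$.

For the second claim, note that $H^0(k_v,\Z/p(w))=0$ for $v\mid p$ and $w\in\{3,-2\}$. So $U(-2)=H^1_c(R,\Z/q(-2))^-$ by \eqref{eq:compact}. Let $q'\mid q$. For $M=\Z/q'(3)$, the exponent $e$ in \eqref{eq:euler} is $1$ both for $k$ and for $\Q$. Dividing the two formulas and using Lemma~\ref{lem:invariants} and \eqref{eq:duality}, we get
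$$
\#H^1(R,\Z/q'(3))^-=\#H^2(R,\Z/q'(3))^-=\#H^1_c(R,\Z/q'(-2))^-.
$$
By \eqref{eq:torsion}, the finite $\Z/q\Z$-modules $H^1(R,\Z/q(3))^-$ and $U(-2)$ have $q'$-torsion subgroups of the same order for every $q'\mid q$. They are therefore isomorphic.
\end{proof}

\begin{lemma}
\label{lem:independent}
If $w_1,\dots,w_m$ are distinct modulo $p-1$, then $\bigoplus_i U(w_i)\to H^1(\OO_L,\Z/q)$ is injective.
\end{lemma}

\begin{proof}
The kernel of $H^1(k,\Z/q(w))\to H^1(L,\Z/q(w))$ is $H^1(\Gal(L/k),\Z/q(w))$. The involution $\sigma$ acts trivially on it, since $\sigma$ lifts to a central element of $\Gal(L/\Q)$ fixing $\zeta_n$. Thus each $U(w)$ injects. The subgroup of order $p-1$ in the factor of $\Gal(L/k)=(\Z/n\Z)^\times$ belonging to $p$ acts on the image through the $(-w)$-th power of the Teichm\"uller character. So the images lie in distinct eigenspaces.
\end{proof}

For prime $n$, the next lemma is essentially contained in \cite{KV} and \cite{Nom}.

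\begin{lemma}
\label{lem:KV}
Let $F$ be any quadratic field. Then $\chi\cup\chi'=0$ for all $\chi,\chi'\in H^1(\OO_F,\Z/n)$.
\end{lemma}

\begin{proof}
Conjugation acts by $-1$ on $\chi$ and $\chi'$. So their product lies in $H^2(\OO_F,\Z/n)^+=H^2(\Z,\Z/n)$. By Artin--Verdier duality \cite[II.3.1]{ADT}, this group is dual to $\operatorname{Ext}^1_{\Spec\Z}(\Z/n,\mathbb G_m)$. The latter is an extension of $\Pic(\Z)[n]$ by $\Z^\times/(\Z^\times)^n$, hence is zero.
\end{proof}

\begin{lemma}
\label{lem:obstruction}
Let $a,b$ be integers with $a\neq0$, and let $E\subset U(a)$ be a free $\Z/q\Z$-submodule. There is a bilinear map
$$
o:E\times U(b)\to\Hom\bigl(H^1(\Z[1/p],\Z/q(1-a-b)),\ \Q/\Z\bigr)
$$
such that $o(\alpha,\beta)=0$ implies $\alpha_L\cup\beta_L=0$ in $H^2(\OO_L,\Z/q)$.
\end{lemma}

\begin{proof}
By \eqref{eq:compact} and the freeness of $E$, there is a linear lift $\alpha\mapsto\tilde\alpha$ of $E$ to $H^1_c(R,\Z/q(a))^-$. Put
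$$
o(\alpha,\beta)=\tilde\alpha\cup\beta\in H^2_c(R,\Z/q(a+b))^+=H^2_c(\Z[1/p],\Z/q(a+b)),
$$
where we have used Lemma~\ref{lem:invariants}. By \eqref{eq:duality}, this group is the stated target. Now consider the maps
$$
H^i_c(R,\Z/q(w))\to H^i_c(\OO_L[1/p],\Z/q)\to H^i(\OO_L,\Z/q).
$$
The first is restriction, and is compatible with cup products. The second is induced by $j_!\Z/q\to\Z/q$, and is linear over $H^*(\OO_L,\Z/q)$. The composite sends $\tilde\alpha$ to $\alpha_L$, and hence sends $\tilde\alpha\cup\beta$ to $\alpha_L\cup\beta_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
(1) Let $E\subset U(1)$ be free of rank $r$. By Lemma~\ref{lem:reflection} there is a free submodule $E'\subset U(0)$ of rank $r$. The claim about $k$ follows from Lemmas~\ref{lem:KV} and~\ref{lem:criterion}.

Apply Lemma~\ref{lem:obstruction} with $(a,b)=(1,0)$. The target of $o$ is cyclic by Lemma~\ref{lem:cyclotomic}. By the Smith normal form over $\Z/q\Z$, there are bases $(\alpha_i)$ of $E$ and $(\chi_i)$ of $E'$, indexed by $\Z/r\Z$, with $o(\alpha_i,\chi_j)=0$ for $i\neq j$. Since $r\geq 2$, each pair $(\alpha_i,\chi_{i+1})$ has trivial cup product over $\OO_L$. We conclude by Lemmas~\ref{lem:independent} and~\ref{lem:criterion}.

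(2) Let $E\subset U(1)$ be free of rank $2$, and let $\beta\in U(3)$ have order $q$. Lemma~\ref{lem:reflection} gives independent classes $\chi_1,\chi_2\in U(0)$ and a class $\beta'\in U(-2)$ of order $q$.

For $(a,b)=(1,3)$, the target of $o$ is dual to $H^1(\Z[1/p],\Z/q(-3))$, which is cyclic by Lemma~\ref{lem:cyclotomic}. So $E$ has a basis $\alpha,\alpha'$ with $o(\alpha,\beta)=0$. For $(a,b)=(1,-2)$, the target is dual to $H^1(\Z[1/p],\Z/q(2))=0$. Together with Lemma~\ref{lem:KV}, this shows that each of the pairs
$$
(\alpha,\beta),\qquad(\alpha',\beta'),\qquad(\chi_1,\chi_2)
$$
has trivial cup product over $\OO_L$. The integers $1,3,-2,0$ are distinct modulo the even number $p-1\geq4$. The six characters are therefore independent over $L$ by Lemma~\ref{lem:independent}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Arithmetic specialization}
\label{s:specialization}

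Let $K$ be a number field of degree $m$. Let $D$ be the smooth projective curve $y^2=f(x)$, where $f\in K[x]$ is squarefree of degree $2h>0$. Let $G$ be a finite $K$-group scheme, and fix a finite Galois extension $K'/K$ over which $G$ is constant.

\begin{theorem}
\label{thm:specialization}
Let $\psi:\tilde D\to D$ be a geometrically connected \'etale $G$-torsor which is trivial on the reduced fiber of $D$ over some $x_0\in K$. Let $S$ be a finite set of places of $K$. For $v\in S$, let $\Omega_v\subset K_v$ be an open set whose closure contains $x_0$. Then there are infinitely many quadratic extensions $L=K(P)$, with $P\in D(\overline K)$ and $x(P)\in K$, such that:
\begin{enumerate}
\item $x(P)\in\Omega_v$ for all $v\in S$;
\item the torsor $P^*\psi$ is trivial at all places above $S$, and unramified at all finite places where $G$ is unramified;
\item the torsor $P^*\psi$ is connected over $LK'$.
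\end{enumerate}
If $f$ does not split into linear factors over $K$, then the number of such $L$ with $|\mathrm N_{K/\Q}\Delta(L/K)|\leq X$ is $\gg X^{1/h}/(\log X)^2$.
\end{theorem}

The qualitative part follows the method of Bilu and Gillibert \cite{BG}. Over $\Q$, the count is due to Stewart and Top \cite[Theorem~2]{ST} and Kulkarni and Levin \cite{KL}. The next lemma carries the lattice argument of \cite{ST} over to number fields.

\begin{lemma}
\label{lem:count}
Suppose that $f$ has an irreducible factor $f_0$ of degree at least $2$. Let $\Omega_v\subset K_v$ be non-empty open sets, for finitely many places $v$. Then the number of quadratic extensions $L=K(\sqrt{f(x)})$, with $x\in K$ lying in every $\Omega_v$ and $|\mathrm N_{K/\Q}\Delta(L/K)|\leq X$, is $\gg X^{1/h}/(\log X)^2$.
\end{lemma}

\begin{proof}
After scaling $f$ by a square and $f_0$ by a constant, both have coefficients in $\OO_K$. Let $F$ and $F_0$ be the corresponding binary forms. For $z=(a,b)\in\OO_K^2$, let $\|z\|$ be the largest absolute value of a conjugate of $a$ or $b$. Implied constants depend only on $K$, $f$ and the $\Omega_v$.

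Let $Y$ be large. By Chebotarev's theorem, there are $\gg Y/\log Y$ primes $\pp$ with $Y/2<\mathrm N\pp\leq Y$ such that $f_0$ has a root $\rho$ in the completion $\OO_\pp$. This root is a simple root of $f$ modulo $\pp$. Put
$$
\Lambda_\pp=\{(a,b)\in\OO_K^2:\ a\equiv\rho b \bmod\pp\},
$$
an $\OO_K$-submodule of index $\mathrm N\pp$. For fixed $\eta\in(0,1)$, there are $\ll\eta Y/\log Y$ non-zero $z$ with $\|z\|^{2m}\leq\eta Y/\log Y$. Each satisfies $0<|\mathrm N F_0(z)|\ll Y^h$, and so lies in at most $h$ of the $\Lambda_\pp$. Fix $\eta$ small enough that at least half of the $\Lambda_\pp$ contain no such $z$, and keep only those primes.

Let $\lambda_1\leq\dots\leq\lambda_{2m}$ be the successive minima of $\Lambda_\pp$. Among any $m+1$ vectors independent over $\Q$, two are independent over $K$. Multiplying these two by an integral basis shows that $\lambda_{2m}\ll\lambda_{m+1}$. Minkowski's second theorem then gives $(\lambda_1\lambda_{2m})^m\ll Y$. Since $\lambda_1^{2m}\gg Y/\log Y$, the lattice $\Lambda_\pp$ has a $\Z$-basis of vectors of norm $\ll H$, where $H=(Y\log Y)^{1/(2m)}$.

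By weak approximation, choose $z_0=(a_0,b_0)\in\OO_K^2$ with $a_0/b_0$ in every $\Omega_v$. There are an integer $M\geq1$ and a number $\delta>0$ with the following property. If $z=(a,b)\equiv z_0\bmod M$ and $\|z-\lambda z_0\|\leq\delta\lambda$ for some real $\lambda>0$, then $a/b$ lies in every $\Omega_v$. For large $Y$ we have $\pp\nmid2M$, so the $z\in\Lambda_\pp$ congruent to $z_0$ modulo $M$ form a coset of $M\Lambda_\pp$. For any $\lambda$, this coset has a point $z_1$ within $O(H)$ of $\lambda z_0$.

The maps $\phi_1(z)=b\bmod\pp$ and $\phi_2(z)=a-\rho b\bmod\pp^2$ are additive and non-zero on $\Lambda_\pp$. Choose basis vectors $e_1,e_2$, possibly equal, with $\phi_i(e_i)\neq0$. Each $\phi_i$ vanishes at $z_1+M(j_1e_1+j_2e_2)$ for at most three of the nine pairs $(j_1,j_2)\in\{0,1,2\}^2$. So one of these vectors $z=(a,b)$ has $\phi_1(z)\neq 0$ and $\phi_2(z)\neq0$. Then $\pp$ divides $F(z)$ exactly once. Taking $\lambda$ to be a large constant times $H$, we also have $a/b\in\Omega_v$ for all $v$, and $\|z\|\ll H$.

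The field $L=K(\sqrt{F(z)})=K(\sqrt{f(a/b)})$ is ramified at $\pp$. Its relative discriminant divides $4F(z)$, so has norm $\ll(Y\log Y)^h$. In particular, a given $L$ arises from at most $h$ primes $\pp$, and we obtain $\gg Y/\log Y$ fields. It remains to take $Y$ equal to a small constant times $X^{1/h}/\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
Enlarge $S$, with $\Omega_v=K_v$ at the new places, so that $\psi$ extends to a torsor under a finite \'etale group scheme over a smooth proper model of $D$ over $\OO_{K,S}$. By properness, every $P^*\psi$ is then unramified outside $S$.

Let $v\in S$, and let $E$ be one of the finitely many extensions of $K_v$ of degree at most $2$. Since $\psi$ is \'etale, $\psi(\tilde D(E))$ is open in $D(E)$. Its complement is compact and has no point above $x_0$. So if $x(P)$ is close enough to $x_0$ in $K_v$, then $P^*\psi$ is trivial at every place above $v$. Shrinking the $\Omega_v$ to smaller non-empty open sets, we may assume that (1) implies (2).

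For each $g\in G(\overline K)$, choose a different large prime $v_g\notin S$ which splits completely in $K'$. By the Weil bounds, the reduction of $D$ at $v_g$ has a rational point, with $x\neq\infty$ and $y\neq0$, whose Frobenius in $\psi$ is conjugate to $g$. Let $\Omega_{v_g}$ be the residue disc of its $x$-coordinate. If $x(P)$ lies in all these discs, then the image of $\Gal(\overline K/LK')\to G(\overline K)$ meets every conjugacy class. The image is thus the whole group, which gives (3).

By weak approximation, these conditions can be met by some $x\in K$. We may also require that $f(x)$ have valuation $1$ at any given large prime at which $f$ has a root. This yields infinitely many quadratic extensions. The count follows from Lemma~\ref{lem:count}.
\end{proof}

\subsection{Unramified Heisenberg extensions of ranks five and seven}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Combine the classes of Theorem~\ref{thm:geometric} for the prime powers $q$ exactly dividing $n$. We obtain a geometrically connected torsor over $C$, trivial on $Z$, under the group $G=\mu_n\times\mu_n\times\mu_n^{\otimes3}$ if $3\nmid n$, and $G=\mu_n\times\mu_n$ if $3\mid n$. Apply Theorem~\ref{thm:specialization} with
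$$
K=\Q,\qquad K'=\Q(\zeta_n),\qquad f=x^{2n}-6x^n+1,\qquad x_0=1.
$$
The polynomial $f$ has no rational root. Let $S$ consist of $\infty$ and the primes $p\mid n$, with $\Omega_\infty=\{f<0\}$ and $\Omega_p=1+p\Z_p$. This is permitted because $f(1)=-4$.

We get $\gg X^{1/n}/(\log X)^2$ imaginary quadratic fields $k=\Q(P)$, unramified at the primes dividing $n$. Every quadratic subfield of $\Q(\zeta_n)$ ramifies at such a prime. So $k\not\subset\Q(\zeta_n)$, and distinct $k$ give distinct fields $k(\zeta_n)$.

Since $x(P)\in\Q$, the conjugate of $P$ is its image under the hyperelliptic involution. The classes $P^*\alpha_1$, $P^*\alpha_2$ and, when $3\nmid n$, $P^*\beta$ therefore lie in the minus eigenspaces. By property (2) in Theorem~\ref{thm:specialization}, the first two lie in $U(1)$ and the third in $U(3)$. By property (3), the first two are independent and the third has order $q$.

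Now apply Theorem~\ref{thm:arithmetic}(1) with $r=2$, and Theorem~\ref{thm:arithmetic}(2) when $3\nmid n$. Taking composita over all $q$ gives the extensions with groups $\Heis_3(\Z/n\Z)$ and $\Heis_3(\Z/n\Z)^d$. The groups $\Heis_{2j+1}(\Z/n\Z)$ with $j\leq d$ are quotients of the latter.
\end{proof}

Reflection also applies to other curves. From $r$ independent $n$-torsion line bundles, the construction of \cite{BCG} gives at most $d=\lfloor r/2\rfloor$. We obtain $d=r$.

\begin{corollary}
\label{cor:double}
Let $D$ be a hyperelliptic curve over $\Q$ with a rational Weierstrass point $P_0$. Suppose that $\Pic(D)$ contains $(\Z/n\Z)^r$, with $r\geq2$. Then infinitely many quadratic extensions of $\Q(\zeta_n)$ have an unramified $\Heis_{2j+1}(\Z/n\Z)$-extension for every $j\leq r$. In particular, this holds for $n=3$ and $r=4$.
\end{corollary}

\begin{proof}
The Kummer sequence identifies $\Pic(D)[n]$ with $H^1(D,\mu_n)^-$. Classes in this group vanish at $P_0$, which is fixed by the hyperelliptic involution. So $D$ has a geometrically connected $(\mu_n)^r$-torsor which splits over $P_0$. Choose a model $y^2=f(x)$ of even degree. Then $f$ changes sign at $x_0=x(P_0)$. Apply Theorem~\ref{thm:specialization} with $\Omega_\infty=\{f<0\}$ and $\Omega_p=\Q_p$ for $p\mid n$. Discard the subfields of $\Q(\zeta_n)$, and conclude as above by Theorem~\ref{thm:arithmetic}(1). A suitable curve with $n=3$ and $r=4$, going back to Craig, is given in \cite[Theorem~2.3]{GLsurvey}; see also \cite[Corollary~3.9]{BCG}.
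\end{proof}

\subsection{Counting extensions with prescribed splitting}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We apply Theorem~\ref{thm:specialization} over $K=K'=\Q(\zeta_n)$, with $G=\Heis_3(\Z/n\Z)$, $\Omega_v=K_v$ and $X=N^{\varphi(n)}$.

If $3\nmid n$, use the torsor of Corollary~\ref{cor:quotient}, for which $2h=n+1$. The monic polynomial $T_n(z)-6$ has exactly one real root, and this root lies strictly between $2$ and $3$. The root is therefore irrational and has a non-real conjugate. So it lies in no abelian field, and $f$ does not split over $K$.

If $3\mid n$, use the curve $y^2=(x^n-1)(x^n-4)$, for which $h=n$. By \cite[Corollary~3.8]{BCG}, it has a geometrically connected \'etale $G$-torsor over $K$ which splits over $(1,0)$. The polynomial $x^n-4$ has no root in $K$, because $2$ is unramified in $K$.
\end{proof}

\subsection{Remarks on the remaining cases}
\label{ss:remarks}

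Let $n$ be odd. By Lemmas~\ref{lem:criterion} and~\ref{lem:KV}, a quadratic field has an unramified $\Heis_{2d+1}(\Z/n\Z)$-extension if and only if its class group contains $(\Z/n\Z)^{2d}$. For Heisenberg groups of odd order, the unramified Inverse Galois problem over quadratic fields is therefore equivalent to the unboundedness of $n$-ranks. Over quadratic extensions of $\Q(\zeta_n)$, unboundedness of the $n$-rank is still necessary. Our construction gives only bounded rank.

Theorem~\ref{thm:intro} has two further limitations. When $3\mid n$, the proof of Lemma~\ref{lem:H2} breaks down at $p=3$, because $H^1(\Z[1/6],\Z/3(2))\neq0$. This is why the theorem stops at $d=2$ for such $n$. Moreover, the characters obtained by reflection are not constructed from covers of $C$, and we do not control the decomposition of primes in the Heisenberg extensions built from them. We therefore claim splitting at an arbitrary finite set of places only in Theorem~\ref{thm:count}.

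\end{document}
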